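\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\begin{center}
{\Large\bf Higher-rank Killing tensors on four-dimensional\\[4pt]
stationary axisymmetric Einstein spacetimes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Bolsinov, Matveev, Miranda and Tabachnikov asked for four-dimensional Einstein metrics with two commuting Killing fields, one timelike and one spacelike, that admit Killing tensors of higher order. We construct such metrics in Lorentzian signature. Two of them have a geodesic Hamiltonian of the form
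$$
H=\Omega^{-2}\bigl(2p_up_v+h\,p_v^2+p_x^2+p_y^2\bigr),
$$
where $\Omega$ and $h$ depend on $(x,y)$. One is Ricci-flat and the other has negative cosmological constant. Each has an explicit quartic constant of the motion that makes the geodesic flow Liouville integrable. We prove that all their Killing tensors of rank at most three are polynomials in $p_u$, $p_v$ and $H$, so the quartic one is functionally independent of every Killing tensor of lower rank. Furthermore, for each odd $N\ge3$ we obtain a geodesically complete stationary vacuum metric with an algebraically irreducible Killing tensor of rank $N$, and we determine its whole algebra of Killing tensors. This last construction adapts the mechanism behind the higher-order integrals of the generalized Zernike Hamiltonians.
\end{abstract}

\noindent MSC: 37J35, 70H06, 83C15, 83C35

\smallskip
\noindent PACS: 02.30.Ik, 04.20.Jb, 04.30.-w

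\smallskip
\noindent Keywords: Killing tensors; Einstein metrics; Integrable geodesic flows; pp-waves; Siklos spacetimes; Zernike system

\tableofcontents

\section{Introduction}

A Killing tensor of rank $r$ is a constant of the geodesic motion that is a homogeneous polynomial of degree $r$ in the momenta. The best known example in general relativity is the quadratic Carter constant of the Kerr metric~\cite{Carter,WP}. Whether other stationary axisymmetric solutions have a similar constant of higher order has been examined from several directions. Quartic integrals were proposed and analysed in~\cite{Brink}. Negative results were obtained for the Zipoy--Voorhees metric~\cite{KM,MPS}, and for rank three in Weyl's static class~\cite{Vollmer}. Killing tensors of wave spacetimes were studied in~\cite{KT} for rank two and in~\cite{KS} for conformally flat metrics.

On the constructive side, the Eisenhart lift~\cite{Eis} gives Lorentzian metrics with Killing tensors of higher rank~\cite{GHKW,Gal}, but those metrics are not Einstein. The Ricci-flat examples of~\cite{CG} have two time directions. The problem was recorded by Bolsinov, Matveev, Miranda and Tabachnikov~\cite[Question 3.7]{BMMT}:
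\begin{quote}
Construct stationary axially symmetric 4-dimensional Einstein metrics admitting Killing tensors of higher order.
\end{quote}
There, \emph{stationary axially symmetric} means that the metric has two commuting Killing fields, one timelike and one spacelike. We use the term in the same sense. We are not aware of an earlier solution in Lorentzian signature.

Products of Killing tensors are Killing tensors, so trivial answers must be excluded. We call a Killing tensor of rank $r\ge3$
\begin{itemize}
\item \emph{irreducible} if it is not a polynomial in Killing tensors of rank less than $r$;
\item \emph{essential} if it is functionally independent of all Killing tensors of rank less than $r$.
\end{itemize}
An essential tensor is irreducible. All our statements of this kind hold on every connected open subset, so they do not rest on global identifications.

We answer the question under both definitions. Theorems~\ref{t1} and~\ref{t2} give a vacuum metric and a metric with negative cosmological constant, each with an essential Killing tensor of rank four. Theorem~\ref{t3} gives vacuum metrics with an irreducible Killing tensor of any prescribed odd rank $N\ge3$.

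Our starting point is the work of Blasco, Gutierrez-Sagredo and Herranz~\cite{BGH}, who found integrals of arbitrary order for two-dimensional Hamiltonians with momentum-dependent potentials. Their integrals can be read as quotients: known constants of the motion satisfy an extra relation on an invariant hypersurface, and one divides that relation by the equation of the hypersurface. Theorem~\ref{t3} transfers this mechanism directly to gravitational waves.

The quartic examples also come from two-dimensional systems with momentum-dependent potentials, now with conserved momenta as coupling constants. For them we rely on coupling constant metamorphosis~\cite{HGDR} and on two known integrable systems: the Garnier oscillator~\cite{Woj}, and the Sawada--Kotera case of the H\'enon--Heiles system with a centrifugal term~\cite{Hiet,Fordy,VMC}. What we add is that these systems are compatible with the Einstein equations, and the proof that no Killing tensor of lower rank accounts for the resulting integrals.

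Section~\ref{s2} revisits the Zernike integrals and reduces the geodesic equations to two degrees of freedom. Section~\ref{s3} contains the quartic examples. Section~\ref{s4} treats arbitrary odd rank, with the algebra of constants of the motion and the first cases. The last section lists what remains open.

\section{The Zernike integrals and wave spacetimes revisited}
\label{s2}

\subsection{Integrals as quotients}
\label{s21}

Let $F$ be a polynomial of degree $N$. It is proved in~\cite[Theorem 2]{BGH} that
$$
\mathcal H_N=p_1^2+p_2^2+F(\mathbf q\cdot\mathbf p)
$$
has an integral of order $N$ besides the angular momentum $\mathcal C=q_1p_2-q_2p_1$. One can see why as follows.

Put $p_\pm=p_1\pm\ii p_2$ and $q_\pm=q_1\pm\ii q_2$. Since $\dot{\mathbf p}=-F'\mathbf p$, the ratio $p_+/p_-$ is conserved and the complex hypersurface $p_-=0$ is invariant. Since $q_+p_-=\mathbf q\cdot\mathbf p-\ii\mathcal C$, the relation $\mathcal H_N=F(\ii\mathcal C)$ holds on this hypersurface. Therefore the constant of the motion
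\begin{equation}
\label{zer}
\frac{p_+}{p_-}\bigl(\mathcal H_N-F(\ii\mathcal C)\bigr)
=p_+^2+q_+p_+\,\frac{F(\mathbf q\cdot\mathbf p)-F(\ii\mathcal C)}{\mathbf q\cdot\mathbf p-\ii\mathcal C}
\end{equation}
is a polynomial, and its order is set by the degree of the relation. The same division step is used in invariant theory to compute kernels of derivations~\cite{Essen}.

\subsection{Geodesics and momentum-dependent potentials}
\label{s22}

Consider the Lorentzian metrics and geodesic Hamiltonians
\begin{equation}
\label{metric}
g=\Omega^2\bigl(2\,\dd u\,\dd v+\dd x^2+\dd y^2-h\,\dd u^2\bigr),\qquad
H=\Omega^{-2}\bigl(2p_up_v+h\,p_v^2+p_x^2+p_y^2\bigr).
\end{equation}
We need two classical facts about $h=h(u,x,y)$, see~\cite{ES,Siklos}:
\begin{align}
\Omega=1:&\qquad \Ric=0\iff h_{xx}+h_{yy}=0, \label{pp}\\
\Omega=1/x:&\qquad \Ric=-3g\iff h_{xx}+h_{yy}-2h_x/x=0. \label{sik}
\end{align}
These are the pp-waves and the Siklos spacetimes. They are of Petrov type N wherever the Hessian of $h$ in $(x,y)$ is not a multiple of the identity.

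In the rest of this section and in Section~\ref{s3}, $h$ and $\Omega$ are analytic functions of $\mathbf q=(x,y)$ only. Then $\partial_u\pm c\,\partial_v$ are commuting Killing fields with squared norms $\Omega^2(\pm2c-h)$. Hence $g$ is stationary axisymmetric on each region $|h|<2c$, and these regions exhaust the spacetime as $c\to\infty$. We call a Killing tensor \emph{invariant} if it does not depend on $u$ and $v$.

We also use a standard consequence of the fact that the Killing equation prolongs to a linear connection on a vector bundle~\cite{HTY}. For an analytic metric, the Killing tensors of a given rank on a connected open set are analytic, form a finite-dimensional space, and can be continued along any path.

\begin{proposition}
\label{p1}
For $p_v\ne0$ put $\boldsymbol\pi=(p_x,p_y)/p_v$ and $\lambda=-H/p_v^2$, and let a prime denote $\dd/\dd u$ along a geodesic. Then $\lambda$ is constant, and $(\mathbf q,\boldsymbol\pi)$ follows the flow of
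\begin{equation}
\label{E}
\E_\lambda=\tfrac12\bigl(\boldsymbol\pi^2+h+\lambda\Omega^2\bigr).
\end{equation}
Moreover, $p_u=-p_v\E_\lambda$ and $v'=h-\E_\lambda$.
\end{proposition}

\begin{proof}
The formula for $p_u$ is a rewriting of~(\ref{metric}). Hamilton's equations give
$$
\dot u=2\Omega^{-2}p_v,\quad \dot v=2\Omega^{-2}(p_u+hp_v),\quad \dot x=2\Omega^{-2}p_x,\quad
\dot p_x=-\Omega^{-2}p_v^2\,\partial_x(h+\lambda\Omega^2),
$$
and likewise for $y$. Divide by $\dot u$.
\end{proof}

For Siklos spacetimes the kinetic part $\boldsymbol\pi^2+\lambda/x^2$ is the generator $J_+$ of the $\mathfrak{sl}(2,\R)$ realization used in~\cite{BGH}. Its centrifugal constant is now a function of the momenta.

\section{Einstein spacetimes with an essential quartic integral}
\label{s3}

\subsection{The metrics and their constants of the motion}

The first metric is defined for $w=w_1+\ii w_2\in\C\setminus\{\pm1\}$ by
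\begin{equation}
\label{g0}
g_0=2\,\dd u\,\dd v+|1-w^2|^2\bigl(\dd w_1^2+\dd w_2^2\bigr)-\re\Bigl(\frac1{1-w^2}\Bigr)\dd u^2 .
\end{equation}
If $P_1,P_2$ are the momenta conjugate to $w_1,w_2$, its Hamiltonian is $H=2p_up_v+S$, where
$$
S=\frac{P_1^2+P_2^2+(1-w_1^2+w_2^2)\,p_v^2}{|1-w^2|^2}.
$$
The second metric is defined for $x>0$ by
\begin{equation}
\label{gm}
g_-=\frac1{x^2}\Bigl(2\,\dd u\,\dd v+\dd x^2+\dd y^2-(y^3+3x^2y-3y)\,\dd u^2\Bigr).
\end{equation}

\begin{theorem}
\label{t1}
(i) The metrics $g_0$ and $g_-$ are stationary axisymmetric and not conformally flat. They satisfy $\Ric=0$ and $\Ric=-3g_-$, respectively.

\noindent
(ii) With $m=2S-p_v^2$, they admit the Killing tensors of rank four
\begin{align}
K_0&=S\,(w_1P_2-w_2P_1)^2+m\Bigl(P_1^2-P_2^2+m\,(w_1^2+w_2^2)-S\,(w_1^4-w_2^4)\Bigr),\label{K0}\\
K_-&=\Bigl(p_xp_y+\tfrac12\,x\,(x^2+3y^2-3)\,p_v^2\Bigr)^2-H\Bigl(\frac{p_y^2}{x^2}+2y\,p_v^2\Bigr).\label{Km}
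\end{align}
(iii) In each case $p_u$, $p_v$, $H$ and the quartic integral are in involution and functionally independent. Thus both geodesic flows are Liouville integrable.
\end{theorem}

\begin{proof}
(i) In the local coordinate $z=x+\ii y=w-w^3/3$, the metric $g_0$ has the form~(\ref{metric}) with
\begin{equation}
\label{f}
\Omega=1,\qquad h=\re f(z),\qquad f=\frac1{1-w^2}=1+z^2+\tfrac53z^4+O(z^6).
\end{equation}
Since $f$ is holomorphic and not affine in $z$, condition~(\ref{pp}) holds and the Weyl tensor is not zero. For $g_-$ we have $h_{xx}=h_{yy}=6y$ and $2h_x/x=12y$, so~(\ref{sik}) holds. Also $h_{xy}=6x\ne0$.

(ii) We start with $g_0$. Fix $p_v$ and a number $s$, and put $m=2s-p_v^2$. Then
$$
|1-w^2|^2(S-s)=P_1^2+P_2^2+m\,(w_1^2-w_2^2)-s\,(w_1^2+w_2^2)^2+p_v^2-s,
$$
which is a Garnier Hamiltonian. Along its flow, the functions
$$
L=w_1P_2-w_2P_1,\qquad M=P_1^2-P_2^2+m\,(w_1^2+w_2^2)-s\,(w_1^4-w_2^4)
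$$
satisfy $\dot L=4m\,w_1w_2$ and $\dot M=-8s\,w_1w_2L$. Hence $sL^2+mM$ is conserved. On the level $S=s$ this flow is a reparametrization of the flow of $S$, and $sL^2+mM$ equals $K_0$. Since $s$ is arbitrary, $\{K_0,H\}=\{K_0,S\}=0$.

For $g_-$, Proposition~\ref{p1} gives
$$
\pi_x'=-3xy+\frac{\lambda}{x^3},\qquad \pi_y'=-\tfrac32\,(x^2+y^2-1).
$$
Let $Q=\pi_x\pi_y+\frac12x(x^2+3y^2-3)$. Then $Q'=\lambda\pi_y/x^3$, and
$$
\Bigl(Q^2+\lambda\frac{\pi_y^2}{x^2}\Bigr)'
=\frac{\lambda\pi_y}{x^2}\Bigl((x^2+3y^2-3)-3(x^2+y^2-1)\Bigr)=-2\lambda\,y'.
$$
So $Q^2+\lambda(\pi_y^2/x^2+2y)$ is conserved. Its product with $p_v^4$ is $K_-$.

(iii) Neither quartic integral depends on $u$ or $v$, which gives the involution. At a fixed point of spacetime, generic values of $p_u,p_v,H$ confine the two transverse momenta to a circle. The function $K_-$ is not constant on that circle, because $p_x^2p_y^2$ contributes a fourth harmonic. At $w=0$ we have $K_0=m(P_1^2-P_2^2)$, which is not constant on it either. Independence follows by analyticity.
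\end{proof}

\subsection{Absence of lower-order constants of the motion}

To show that $K_0$ and $K_-$ are essential we must control all Killing tensors of lower rank, including those that depend on $u$ and $v$. We do this near an equilibrium of~(\ref{E}).

Let $\mathbf q_0$ be a nondegenerate saddle point of $h$. For small $\lambda$, the Hamiltonian $\E_\lambda$ has a nearby equilibrium with eigenvalues $\pm\mu_1\in\ii\R$ and $\pm\mu_2\in\R$, all nonzero. Thus $n_1\mu_1+n_2\mu_2\ne0$ for every nonzero $n\in\mathbb Z^2$. By Birkhoff's theorem~\cite[\S30]{SM} there are formal complex canonical coordinates $(\xi_j,\eta_j)$ in which
\begin{equation}
\label{BNF}
\E_\lambda=\N(I_1,I_2)=\N_0+\mu_1I_1+\mu_2I_2+\N_2(I_1,I_2)+O(I^3),\qquad I_j=\xi_j\eta_j .
\end{equation}
Here $\N_2$ is a quadratic form. The coordinates can be chosen so that all Taylor coefficients depend continuously on $\lambda$.

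\begin{proposition}
\label{p2}
Suppose that $\N_2$ is nondegenerate for $\lambda=0$. Consider the metric~(\ref{metric}) on $\R^2\times D$, where $D$ is a small disc around $\mathbf q_0$.

\noindent
(i) Every invariant Killing tensor is an even function of $(p_x,p_y)$.

\noindent
(ii) If every invariant Killing tensor of rank $r$ is a polynomial in $p_u,p_v,H$, then every Killing tensor of rank $r$ is invariant.
\end{proposition}

\begin{proof}
\emph{Frequencies.} Put $\varpi_j=\partial\N/\partial I_j$. Every formal series $a$ at the equilibrium has a unique expansion
$$
a=\sum_{n\in\mathbb Z^2}a_n(I)\,\zeta^n,\qquad\text{and}\qquad a'=\sum_n(n\cdot\varpi)\,a_n(I)\,\zeta^n .
$$
Here $\zeta^n$ is the product over $j$ of $\xi_j^{n_j}$ if $n_j\ge0$ and of $\eta_j^{-n_j}$ otherwise. Write $\langle a\rangle=a_0$. For $n\neq0$ the series $n\cdot\varpi$ is invertible. Hence
$$
v'=h-\E_\lambda=\nu(I)+\phi',\qquad \nu=\langle h\rangle-\N,
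$$
for some formal series $\phi$ without constant term.

The change of coordinates is canonical, so $\boldsymbol\pi\cdot\dd\mathbf q-\eta\cdot\dd\xi$ is exact. Evaluating this form on the Hamiltonian vector field gives $\langle\boldsymbol\pi^2\rangle=I\cdot\varpi$. For $\lambda=0$ we have $h=2\E_0-\boldsymbol\pi^2$, and therefore
$$
\nu=\N-I\cdot\varpi=\N_0-\N_2+O(I^3).
$$
Two properties now follow from the nondegeneracy of $\N_2$.
\begin{itemize}
\item[(a)] The series $1,\varpi_1,\varpi_2,\nu$ are linearly independent over $\C$. Indeed, the linear parts of $\varpi_1,\varpi_2$ are independent, while $\nu$ has zero linear part and nonzero quadratic part.
\item[(b)] The Jacobian $\partial(\nu,\N)/\partial(I_1,I_2)$ is not zero. Indeed, its linear part is the Jacobian of $-\N_2$ and $\mu_1I_1+\mu_2I_2$.
\end{itemize}
Both are open conditions on finitely many coefficients, so they hold for all small $\lambda$.

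Given a polynomial $F$ in the momenta, let $F_\lambda$ be the function obtained by putting $p_v=1$ and $p_u=-\E_\lambda$. Suppose that $F$ is homogeneous and analytic, and that the Taylor series of $F_\lambda$ at the equilibrium vanishes for all small $\lambda$. Then $F=0$.

\emph{Eigenvectors.} The commuting operators $\partial_u,\partial_v$ act on the finite-dimensional space $\mathcal K_r$ of complex Killing tensors of rank $r$. Let $F={\rm e}^{\alpha u+\beta v}G$ be a common eigenvector, with $G$ independent of $u$ and $v$. The series $a={\rm e}^{\beta\phi}G_\lambda$ satisfies $a'+(\alpha+\beta\nu)a=0$, that is,
$$
(\alpha+\beta\nu+n\cdot\varpi)\,a_n=0\qquad\text{for all } n .
$$
Formal series have no zero divisors. By (a), $a_n\neq0$ forces $\alpha=\beta=0$ and $n=0$. So $\partial_u$ and $\partial_v$ are nilpotent on $\mathcal K_r$, and $F_\lambda$ is a series in $I_1,I_2$ whenever $F$ is an invariant Killing tensor.

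(i) The map $(p_x,p_y)\mapsto-(p_x,p_y)$ preserves $H$ and reverses the Poisson bracket of functions independent of $u,v$. So the odd part $F^-$ of an invariant Killing tensor is again one. The lowest-order Taylor term of $F^-_\lambda$ is then a polynomial in the quadratic parts of $I_1$ and $I_2$. These are multiples of the energies of the two normal modes, so they are even in $\boldsymbol\pi$. Since $F^-_\lambda$ is odd, it must vanish. Hence $F^-=0$.

(ii) Suppose that $\mathcal K_r$ contains a tensor that is not invariant. By nilpotency it contains an $F$ such that $U=\partial_uF$ and $V=\partial_vF$ are invariant and not both zero. Then $F=uU+vV+W$, with $W$ independent of $u$ and $v$. Conservation of $F$ reads $U_\lambda+V_\lambda v'+W_\lambda'=0$.

By hypothesis $U_\lambda$ and $V_\lambda$ are polynomials in $\E_\lambda$. Applying $\langle\cdot\rangle$ gives
$$
U_\lambda(\N)+V_\lambda(\N)\,\nu=0 .
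$$
Taking the Jacobian with $\N$ and using (b), we get $V_\lambda=0$, and then $U_\lambda=0$. This holds for all small $\lambda$, so $U=V=0$, a contradiction.
\end{proof}

\begin{theorem}
\label{t2}
On any connected open set, every Killing tensor of $g_0$ or $g_-$ of rank at most three is a polynomial in $p_u,p_v,H$. Consequently:

\noindent
(i) the Killing fields of either metric are spanned by $\partial_u$ and $\partial_v$;

\noindent
(ii) $K_0$ and $K_-$ are essential Killing tensors of rank four.
\end{theorem}

\begin{proof}
Statements (i) and (ii) follow from the first assertion and Theorem~\ref{t1}(iii). By analytic continuation it suffices to prove that assertion on $\R^2\times D$, for a disc $D$ around a saddle point of $h$.

\emph{Step 1: Proposition~\ref{p2} applies.} For $g_0$, the expansion~(\ref{f}) at $z=0$ gives
$$
\E_0=\tfrac12+e_1+e_2+\tfrac56\,(x^4-6x^2y^2+y^4)+\cdots,\qquad
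e_1=\tfrac12(\pi_x^2+x^2),\quad e_2=\tfrac12(\pi_y^2-y^2).
$$
There is no cubic term, so $\N_2$ is the average of the quartic term over the linear flow. The averages of $x^4$, $x^2y^2$ and $y^4$ are $\frac32e_1^2$, $-e_1e_2$ and $\frac32e_2^2$. Thus $\N_2=\frac54(e_1^2+4e_1e_2+e_2^2)$, which is nondegenerate.

For $g_-$ we take $\mathbf q_0=(1,0)$. Since
$$
2h=\bigl[(y+x)^3-3(y+x)\bigr]+\bigl[(y-x)^3-3(y-x)\bigr],
$$
$\E_0$ splits into two one-dimensional Hamiltonians $\frac12\pi^2+\frac12\kappa q^2+\gamma q^3+\text{const}$. In both of them $\kappa\gamma\ne0$, and the two values of $\kappa$ have opposite signs. Each has normal form $\text{const}+e-\frac{15\gamma^2}{4\kappa^3}e^2+\cdots$, where $e$ is a multiple of the action. So $\N_2$ is diagonal with nonzero entries.

By Proposition~\ref{p2}(ii), it remains to treat an invariant Killing tensor $F$ of rank at most three. By Proposition~\ref{p2}(i), $F$ is even in $(p_x,p_y)$, and so of degree at most two in them.

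\emph{Step 2: the Bertrand--Darboux equation.} Let $z=x+\ii y$ for $g_0$ and $z=y+\ii x$ for $g_-$, so that $p_x^2+p_y^2=4p_zp_{\bar z}$. We can write
$$
F=\A\,p_z^2+\bar\A\,p_{\bar z}^2+b_1H+b_0,
$$
where $\A,b_1,b_0$ depend on $(x,y)$ and polynomially on $p_u,p_v$. Fix $p_u$ and $p_v\ne0$. The level $H=e$ is the zero level of $4p_zp_{\bar z}+\Lambda$, with
$$
\Lambda=2p_up_v+h\,p_v^2-e\,\Omega^2 .
$$
For large $e$ its fibres are circles. The third and first harmonics of $\dot F=0$ on these circles give
\begin{equation}
\label{harm}
\A_{\bar z}=0,\qquad 4\,(eb_1+b_0)_{\bar z}=\A_z\Lambda+2\A\Lambda_z .
\end{equation}
Since $eb_1+b_0$ is real, so is
$$
\D\Lambda:=2\A\Lambda_{zz}+3\A_z\Lambda_z+\A_{zz}\Lambda .
$$
Varying $e$, we see that $\D(\Omega^2)$ and $\D(2p_up_v+hp_v^2)$ are both real. We claim that $\A=0$. Then~(\ref{harm}) shows that $b_0$ and $b_1$ do not depend on $(x,y)$, which proves the theorem.

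\emph{Step 3: $\A=0$ for $g_0$.} The function $\D1=\A_{zz}$ is holomorphic and real. So it is a real constant, and $\A$ is a polynomial of degree $d\le2$. Next,
$$
2\D h=2\A f_{zz}+3\A_zf_z+\A_{zz}(f+\bar f)
$$
is real, so the holomorphic function $2\A f_{zz}+3\A_zf_z$ is constant.

Continue this identity to $w=\infty$, where $f\sim c\,z^{-2/3}$ with $c\ne0$. If $\A\neq0$, the leading term is a nonzero multiple of $(3d-\frac{10}3)\,z^{d-8/3}$. It does not vanish and its exponent is not zero, a contradiction.

\emph{Step 4: $\A=0$ for $g_-$.} Here $\Omega^2=-4/\delta^2$ with $\delta=z-\bar z$. Reality of $\D(\Omega^2)$ reads
$$
12\A-6\delta\A_z+\delta^2\A_{zz}=12\bar\A+6\delta\,\overline{\A_z}+\delta^2\,\overline{\A_{zz}} .
$$
Applying $\partial_z^3$ gives $\delta^2\partial_z^5\A=0$. Hence $\A$ is a polynomial, and putting $z=\bar z$ shows that its coefficients are real.

Suppose that $\A$ has leading term $az^d$, with $a\ne0$. The cubic part of $4h$ is $-z^3+3z^2\bar z+3z\bar z^2-\bar z^3$. For $\A=z^d$ one has
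$$
\D(z^j\bar z^l)=(2j+d)(j+d-1)\,z^{j+d-2}\bar z^l .
$$
In the real polynomial $4\D(2p_up_v+hp_v^2)/(ap_v^2)$, the coefficient of $z^{d+1}$ is therefore $-(d+6)(d+2)\le-12$. The coefficient of $\bar z^{d+1}$ is $12$, $9$, $-2$ for $d=0,1,2$, and is zero for $d\geq3$. Reality requires these two coefficients to be equal, which is a contradiction.
\end{proof}

\section{Irreducible integrals of every odd order and their algebra}
\label{s4}

\subsection{Resonant rotating waves}

We now apply the mechanism of Section~\ref{s21} to the invariant hypersurface $p_v=0$. Fix an odd integer $N\ge3$ and put
$$
\omega=\sqrt{(N^2+1)/2},\qquad k=(N^2-1)/2 .
$$
On $\R^4$ consider the metric
\begin{equation}
\label{gN}
g_N=2\,\dd u\,\dd v+\dd x^2+\dd y^2+2\omega\,(x\,\dd y-y\,\dd x)\,\dd u+(x^2+N^2y^2)\,\dd u^2,
\end{equation}
whose Hamiltonian is
$$
H=2p_v\bigl(p_u-\omega(xp_y-yp_x)\bigr)+p_x^2+p_y^2+k\,(x^2-y^2)\,p_v^2 .
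$$
It belongs to the known family of homogeneous plane waves~\cite{BO}. The constants are chosen so that its two frequencies are in the ratio $N:1$.

With $\boldsymbol\pi$ as before, the geodesic equations are
\begin{equation}
\label{lin}
x'=\pi_x+\omega y,\quad y'=\pi_y-\omega x,\quad \pi_x'=\omega\pi_y-kx,\quad \pi_y'=-\omega\pi_x+ky .
\end{equation}
Using $\omega^2+k=N^2$ and $\omega^2-k=1$, they give two complex linear integrals,
$$
A={\rm e}^{-\ii Nu}\bigl(Np_x-\ii\omega p_y+\ii kx\,p_v\bigr),\qquad
B={\rm e}^{-\ii u}\bigl(\omega p_x-\ii p_y-ky\,p_v\bigr).
$$
One checks that $H=2p_up_v+(|A|^2-|B|^2)/k$.

The field $Z=2v\partial_v+x\partial_x+y\partial_y$ is a homothety, and its momentum has time derivative $2H$. Since $\dot u=2p_v$, there is also the quadratic integral
$$
T=p_v\,(2vp_v+xp_x+yp_y)-uH .
$$

Define
$$
\sigma_1=\frac{\omega^2|B|^2-|A|^2}{k^2},\qquad \sigma_2=\frac{\omega^2|A|^2-N^2|B|^2}{k^2}.
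$$
Because $\omega^4-N^2=k^2$, these reduce to $p_x^2$ and $p_y^2$ on $p_v=0$. There $A\bar B^N$ reduces to
\begin{equation}
\label{PhiPsi}
(Np_x-\ii\omega p_y)(\omega p_x+\ii p_y)^N=\Phi(p_x^2,p_y^2)+\ii\,p_xp_y\,\Psi(p_x^2,p_y^2).
\end{equation}
Since $N$ is odd, this equation defines real homogeneous polynomials $\Phi$ and $\Psi$. The coefficient of $p_x^Np_y$ is $\ii k\omega^{N-1}$, so $\Psi\ne0$. Finally, put
\begin{equation}
\label{KN}
R=\re\bigl(A\bar B^N\bigr)-\Phi(\sigma_1,\sigma_2),\qquad K_N=R/p_v .
\end{equation}

\begin{theorem}
\label{t3}
(i) The metric $g_N$ is Ricci-flat, not flat, and geodesically complete. It is stationary axisymmetric on every region where $x$ and $y$ are bounded.

\noindent
(ii) $K_N$ is a Killing tensor of rank $N$, independent of $u$ and $v$.

\noindent
(iii) On any connected open set, the algebra of Killing tensors is generated by
$$
p_v,\quad p_u,\quad \re A,\quad \im A,\quad \re B,\quad \im B,\quad T,\quad K_N .
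$$
The first seven generators are algebraically independent.

\noindent
(iv) $K_N$ is irreducible.
\end{theorem}

\begin{proof}
(i) In the coordinate $z={\rm e}^{\ii\omega u}(x+\ii y)$, the metric is a pp-wave with $h=k\re({\rm e}^{-2\ii\omega u}z^2)$. This profile is harmonic and has nonzero Hessian. For geodesics with $p_v\ne0$, $u$ is an affine parameter, $(x,y)$ solves the linear system~(\ref{lin}), and $v$ follows by a quadrature. For $p_v=0$, $u$ is constant and $x,y,v$ are polynomials in the affine parameter. So $g_N$ is complete. The fields $\partial_u\pm c\,\partial_v$ have squared norms $x^2+N^2y^2\pm2c$.

(ii) The integral $R$ has degree $N+1$, does not depend on $u,v$, and vanishes on $p_v=0$. So it is divisible by $p_v$.

(iii) Local Killing tensors extend to $\R^4$, so we work globally, and with complex coefficients. Put
$$
\mathfrak A_0=\C[p_v,p_u,A,\bar A,B,\bar B,T],\qquad \mathfrak A=\mathfrak A_0[K_N].
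$$

\emph{Step 1: each Killing tensor $F$ has the form $G/p_v^j$ with $G\in\mathfrak A_0$.} The Lie derivative along $Z$ acts on the finite-dimensional space of Killing tensors of a given rank. Hence the Taylor series in $(v,x,y)$ of the components of $F$ at $u=0$ contain only finitely many weights. So $F|_{u=0}$ is a polynomial in $v,x,y$ and the momenta.

On $u=0$, $p_v\ne0$, we can invert the definitions:
\begin{gather*}
p_x=\re A/N,\qquad p_y=-\im B,\qquad kp_vx=\im A+\omega p_y,\qquad kp_vy=\omega p_x-\re B,\\
2p_v^2v=T-p_v(xp_x+yp_y).
\end{gather*}
Thus the seven generators of $\mathfrak A_0$ are independent, and $F=G/p_v^j$ on $u=0$ for some $G\in\mathfrak A_0$. Both sides are integrals, and every geodesic with $p_v\ne0$ meets $u=0$. So they agree everywhere.

\emph{Step 2: $R$ is a prime polynomial in $A,\bar A,B,\bar B$.} Put $s=A\bar A$, $t=B\bar B$ and $X=A\bar B^N$. The ring of Laurent polynomials in $A,\bar A,B,\bar B$ coincides with that in $s,t,X,B$. In these variables
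$$
2XR=X^2-2\Phi X+st^N .
$$
Taking the squared modulus in~(\ref{PhiPsi}) gives $\Phi^2-st^N=-\sigma_1\sigma_2\Psi^2$. This is not a square in $\C(s,t)$, because $\sigma_1,\sigma_2$ are independent linear forms in $s,t$. So $R$ is prime in the Laurent ring. It contains the monomials $A\bar B^N$ and $\bar AB^N$, so none of the four variables divides it. Hence $R$ is prime.

Let $\Sigma\subset\C^2=\R^4$ be the set of values of $(A,B)$ on $p_v=0$. It is parametrized by $(u,p_x,p_y)$, has dimension three, and lies in $R=0$. Therefore a polynomial vanishing on $\Sigma$ is divisible by $R$. In particular, $\dd R\ne0$ at generic points of $\Sigma$.

\emph{Step 3: if $G\in\mathfrak A$ vanishes on $p_v=0$, then $G\in p_v\mathfrak A$.} Modulo $p_v\mathfrak A$, write
$$
G=\sum c_{ijl}(A,\bar A,B,\bar B)\,p_u^i\,T^jK_N^l .
$$
Fix generic $(u,p_x,p_y)$. On $p_v=0$ the function $K_N$ equals $\dd R$ applied to the vector
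$$
\partial_{p_v}(A,B)=\bigl(\ii kx\,{\rm e}^{-\ii Nu},\,-ky\,{\rm e}^{-\ii u}\bigr).
$$
As $(x,y)$ varies, these vectors span $\R^4$ together with $\partial_{p_x}(A,B)$ and $\partial_{p_y}(A,B)$. The last two are tangent to $\Sigma$, so $\dd R$ annihilates them. Hence $K_N$ is a nonzero linear function of $(x,y)$.

Also $T=-u(p_x^2+p_y^2)$ on $p_v=0$. Now vary $p_u$, $x$ and $y$, and shift $u$ by multiples of $2\pi$. This keeps $A$ and $B$ fixed, while $(p_u,T,K_N)$ runs over a product of three infinite sets. So every $c_{ijl}$ vanishes on $\Sigma$. By Step 2 it is divisible by $R=p_vK_N$, which proves the claim.

Applying Step 3 repeatedly to the expression in Step 1 gives $F\in\mathfrak A$.

(iv) By (iii), all Killing tensors of rank less than $N$ lie in $\mathfrak A_0$. If $K_N$ belonged to $\mathfrak A_0$, then $p_v$ would divide $R$ in this polynomial ring. But $R$ is a nonzero polynomial in $A,\bar A,B,\bar B$ alone.
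\end{proof}

By~(\ref{KN}), $K_N$ is a rational function of linear integrals. It is therefore irreducible but not essential, just as~(\ref{zer}) is a rational function of $p_+/p_-$, $\mathcal C$ and $\mathcal H_N$.

\subsection{Examples}

Table~\ref{tab} gives the data that enter~(\ref{KN}) in the first two cases. For $N=3$ one obtains
$$
K_3=-12\,(xp_y-yp_x)\,(5p_x^2+3p_y^2)+O(p_v).
$$
The displayed term is a cubic integral of free motion in the plane, as it must be.

\begin{table}[ht]
\centering
\caption{Parameters of $g_N$ and the polynomial $\Phi$ for $N=3,5$.}
\label{tab}
\medskip
\begin{tabular}{cccl}
\hline
$N$ & $\omega^2$ & $k$ & $\Phi(\sigma_1,\sigma_2)/\omega$\\
\hline
3 & 5 & 4 & $15\sigma_1^2+6\sigma_1\sigma_2-\sigma_2^2$\\
5 & 13 & 12 & $845\sigma_1^3+195\sigma_1^2\sigma_2-105\sigma_1\sigma_2^2+\sigma_2^3$\\
\hline
\end{tabular}
\end{table}

\section{Conclusions and outlook}

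Question 3.7 of~\cite{BMMT} has a positive answer in Lorentzian signature. The metrics~(\ref{g0}) and~(\ref{gm}) have exactly two Killing fields up to linear combinations. Their geodesic flows are integrable by means of a quartic integral that no collection of lower-order integrals can replace. The complete vacuum metrics~(\ref{gN}) show that the rank of an irreducible Killing tensor is unbounded within the stationary axisymmetric class.

All these spacetimes are of Petrov type N and have a null Killing field. They are stationary axisymmetric in the sense of~\cite{BMMT}, on regions that exhaust the spacetime. The orbits of the spacelike field can be closed by a periodic identification, which preserves $K_0$, $K_-$ and $K_N$. We do not obtain a regular axis or asymptotic flatness, so the examples do not describe isolated rotating bodies. The following problems are not settled here.
\begin{itemize}
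\item We have essential tensors only in rank four. Which other ranks occur for four-dimensional Lorentzian Einstein metrics?
\item Are there examples with positive cosmological constant, or of Petrov type other than N?
\item Is the full algebra of Killing tensors of $g_0$ or $g_-$ generated by $p_u$, $p_v$, $H$ and the quartic integral? Theorem~\ref{t2} covers ranks up to three.
\item Do $K_0$, $K_-$ and $K_N$ have quantum counterparts that commute with the wave operator?
\end{itemize}

\end{document}
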